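\documentclass[pra]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Stability of coherent states in the non-Markovian interaction of many fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$ fields that exchange photons with any number of thermal
fields, without Born-Markov approximations. Coherent states are known to
acquire the least entropy in this process. We show that every other state
acquires more, by at least an explicit constant times its excess Wehrl
entropy. That excess is in turn at least $(1-F^2)/2$, where $F$ is the largest
fidelity with a coherent state, whatever the number of modes and the energy.
We derive an inequality for two fields and then apply it to each mode of the
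full system. For independently damped modes the constant is optimal in several
regimes, and is always within a factor of ten of the optimum.
\end{abstract}
\maketitle

\section{Introduction}
When a cavity field leaks into a reservoir at zero temperature, the
Born-Markov approximations give
\begin{equation}
\frac{d\rho}{dt}=\gamma\cD\rho,\qquad
\cD\rho=a\rho a^\dagger-\tfrac12(a^\dagger a\rho+\rho a^\dagger a),
\label{loss}
\end{equation}
and a coherent state $|\alpha\rangle$ merely shrinks to
$|\alpha e^{-\gamma t/2}\rangle$. Mar-Sarao and Moya-Cessa \cite{Mar} showed
that the approximations are not responsible for this: oscillators that exchange
photons carry products of coherent states into products of coherent states (see
also \cite{Glauber}). No other state stays pure under partial loss
\cite{Aharonov}. In a warm reservoir even coherent states become mixed, but
they acquire the least entropy \cite{GHG,Mari}. In other words,
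\begin{equation}
\Delta(\rho)=S(\Phi(\rho))-S(\Phi(|0\rangle\langle0|))\ge0,
\end{equation}
where $\Phi$ is the exact reduced evolution at a given time and
$S(\sigma)=-\Tr\sigma\ln\sigma$.

These results do not say how much more entropy the other states acquire, nor
whether a state with small $\Delta$ has to be nearly coherent. We answer both
questions. For a state of $n$ modes let $Q(z)=\langle z|\rho|z\rangle$, and
define the excess Wehrl entropy and the coherent-state fidelity by
\begin{equation}
W(\rho)=-\int Q\ln Q\,\frac{d^{2n}z}{\pi^n}-n,\qquad F(\rho)=\max_z Q(z).
\end{equation}
We will prove that every state with finite mean photon number, pure or mixed,
and entangled or not, obeys
\begin{equation}
\Delta(\rho)\ge c\,W(\rho),
\label{main1}
\end{equation}
\begin{equation}
W(\rho)\ge\tfrac12\left[1-F(\rho)^2\right].
\label{main2}
\end{equation}
If each mode keeps a fraction $\tau$ of its photons and receives $N$ thermal
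photons, then $c$ is given by (\ref{c}) below, does not depend on $n$, and
satisfies
\begin{equation}
c\ge\kappa=w\ln\left(1+\frac1{\max(w,N)}\right),\qquad w=\min(\tau,\,2N+1-\tau).
\label{kappa}
\end{equation}
For arbitrary couplings $c$ is given by (\ref{cmany}).

Lieb proved that $W\ge0$, and Carlen that only coherent states give equality
\cite{Lieb}. Frank, Nicola and Tilli \cite{FNT} bounded $W$ from below by a
multiple of the squared trace distance to the coherent states (see also
\cite{Bertolini}). Their constant comes from an analysis of level sets that
depends on $n$, whereas (\ref{main2}) gives the constant $1/8$ for all $n$.
The recent entropy photon-number inequality \cite{EPnI} and the bounds of
\cite{Beigi} estimate the output entropy through the input entropy, so for pure
inputs they reduce to $\Delta\ge0$. Two special cases are within reach of known
results. For $\tau\le N$, where the channel breaks entanglement, (\ref{main1})
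can be deduced from De Palma's bound \cite{DePalma} in a limit of large
amplification. For $N=0$ and pure inputs, a bound proportional to $1-F$ follows
from the purity formula of \cite{Lupu} and the two-copy tests of coherent
states \cite{Iyer,Rad,Briet}. Neither argument reaches $0<N<\tau$. The second
also gives a bounded quantity, while $W$ is additive. To our knowledge
(\ref{main1}) is new for $N<\tau$, and (\ref{main2}) is the first stability
bound for the Wehrl entropy that is uniform in $n$.

We begin with two fields and then pass to many, which proves (\ref{main1}).
After that we prove (\ref{main2}) and examine the constants. The inequalities
$\Delta\ge0$ and $W\ge0$ are not assumed.

\section{Two interacting fields}
\label{two}
Take the Hamiltonian ($\hbar=1$)
\begin{equation}
H=\omega_aa^\dagger a+\omega_bb^\dagger b+\lambda(a^\dagger b+b^\dagger a),
\end{equation}
with mode $b$ in a thermal state of $\bar n$ photons. Let $u$ be the
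coefficient of $a$ in the Heisenberg operator $a(t)$, and put $\tau=|u|^2$ and
$N=(1-\tau)\bar n$. A thermal state is a Gaussian mixture of coherent states,
so the solution of \cite{Mar} gives
\begin{equation}
\Phi(|\alpha\rangle\langle\alpha|)=D(u\alpha)\,\theta\,D^\dagger(u\alpha),
\label{channel}
\end{equation}
where $D$ is the displacement operator and $\theta$ is the thermal state with
$N$ photons. Its entropy is $g(N)=(N+1)\ln(N+1)-N\ln N$. We use nothing but
(\ref{channel}), which defines a channel whenever $\tau\le N+1$, so amplifiers
are included. For now $\tau>0$ and $N>0$, and we write $\beta=\ln(1+1/N)$.

Let $\cH_L$ be the space of states with at most $L$ photons. Every operator $Y$
on $\cH_L$ satisfies
\begin{equation}
\Phi(uaY)=(N+1)a\Phi(Y)-N\Phi(Y)a,\qquad
\Phi([Y,a^\dagger])=u[\Phi(Y),a^\dagger].
\label{ident}
\end{equation}
For $Y=|\alpha\rangle\langle\alpha|$ the first identity follows from
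$(N+1)a\theta=N\theta a$, and the second by differentiating (\ref{channel})
with respect to $\alpha$. They extend to $\cH_L$ because the operators
$|j\rangle\langle j'|$ in the number basis are proportional to derivatives of
$e^{|\alpha|^2}|\alpha\rangle\langle\alpha|$ at $\alpha=0$.

Let $\rho$ be a state of full rank on $\cH_L$. The output $\sigma=\Phi(\rho)$
has all photon-number moments, and $\sigma\ge\epsilon\theta$ for some
$\epsilon>0$. We denote its eigenvalues by $p_i>0$ and take all matrix elements
in its eigenbasis. The Kubo-Mori norm is
\begin{equation}
\|Y\|_\sigma^2=\sum_{ij}|Y_{ij}|^2\frac{\ln p_i-\ln p_j}{p_i-p_j}
=\int_0^\infty\Tr\left[Y^\dagger(\sigma+r)^{-1}Y(\sigma+r)^{-1}\right]dr .
\end{equation}
If $Y$ is the image under $\Phi$ of a traceless Hermitian operator on $\cH_L$,
then $\pm Y\le C\sigma$ for some $C$, and
\begin{equation}
S(\sigma+\epsilon Y)=S(\sigma)-\epsilon\sum_iY_{ii}\ln p_i
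-\frac{\epsilon^2}2\|Y\|_\sigma^2+O(\epsilon^3).
\label{taylor}
\end{equation}
For matrices this is Taylor's formula. The second derivative at $\sigma+sY$ is
$-\|Y\|^2_{\sigma+sY}$, and $\|Y\|^2_{\sigma+sY}$ lies between
$(1\pm C|s|)^{-1}\|Y\|_\sigma^2$, because $\|Y\|_\sigma^2$ is decreasing in
$\sigma$ and homogeneous of degree $-1$. In our case we apply the formula to
the compressions onto finitely many eigenvectors of $\sigma$ and pass to the
limit. The remainder is uniform, and the series converge, since
$\|Y\|_\sigma^2\le\sum_{ij}|Y_{ij}|^2/\sqrt{p_ip_j}\le C^2$ and
$|Y_{ii}|\le Cp_i$.

Now set $\alpha=\Tr a\rho$ and
\begin{equation}
A=u(a-\alpha),\qquad B=a-u\alpha,\qquad K=\Phi(A\rho),\qquad
v=\Tr A\rho A^\dagger .
\end{equation}
By (\ref{ident}), $K=(N+1)B\sigma-N\sigma B$, that is,
\begin{equation}
K_{ij}=B_{ij}k_{ij},\qquad k_{ij}=(N+1)p_j-Np_i .
\label{K}
\end{equation}
We need two facts about these numbers:
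\begin{equation}
\sum_{ij}|B_{ij}|^2k_{ij}=v,\qquad
\chi:=\sum_{ij}|B_{ij}|^2\frac{k_{ij}^2}{p_j}\le v .
\label{facts}
\end{equation}
The first follows from $\Tr B\sigma B^\dagger=N+v$ and $[B,B^\dagger]=1$. For
the second, complete positivity gives
\begin{equation}
\begin{pmatrix}\Phi(A\rho A^\dagger)&K\\K^\dagger&\sigma\end{pmatrix}\ge0 .
\end{equation}
Hence $\sum_j|K_{ij}|^2/p_j\le\Phi(A\rho A^\dagger)_{ii}$, and we sum over $i$.

Next we move $\rho$ in the direction $\cD\rho$. This is an auxiliary variation
of the initial state, not an approximation of the dynamics. Since
$\cD\rho=\frac12[a\rho,a^\dagger]+{\rm h.c.}$, (\ref{ident}) gives
$\Phi(\cD\rho)=\frac12[K+u\alpha\sigma,B^\dagger]+{\rm h.c.}$ The commutator
$[\sigma,B^\dagger]$ has no diagonal elements, so by (\ref{taylor}) the
derivative of the output entropy is $-J$, with
\begin{equation}
J=\sum_{ij}|B_{ij}|^2k_{ij}(\ln p_i-\ln p_j).
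\label{J}
\end{equation}
The rearrangement leading to (\ref{J}) is allowed because
\begin{equation}
\sum_{ij}|B_{ij}|^2(p_i+p_j)(|\ln p_i|+|\ln p_j|)
\le-2\Tr\left[(B\sigma B^\dagger+B^\dagger\sigma B)\ln\sigma\right]<\infty .
\end{equation}
Here we used
$p_i|\ln p_i|+p_j|\ln p_j|\le p_i|\ln p_j|+p_j|\ln p_i|$, and the bound
$-\ln\sigma\le-\ln(\epsilon\theta)$, whose right side is affine in the photon
number.

The derivative $-J$ may have either sign, but it can be controlled by the
curvature $\|K\|_\sigma^2$. Define
\begin{equation}
I(x)=\int_0^1\frac{N+s+\tau sx}{(N+s)(1+sx)}\,ds,\qquad
c(\tau,N)=\inf_{x>-1}I(x).
\label{c}
\end{equation}
Letting $x\to\infty$ shows that $c\le\tau\beta$. Comparing the integrands, one
checks that
\begin{equation}
\left[1+(\tau-N)x\right]\frac{\ln(1+x)}x
=\int_0^1\frac{1+(\tau-N)x}{1+sx}\,ds=(1-Nx)I(x)+Nx\,\tau\beta .
\end{equation}
We put $x=p_i/p_j-1$ and multiply by $k_{ij}=p_j(1-Nx)$, which gives
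\begin{equation}
\tau k_{ij}(\ln p_i-\ln p_j)+k_{ij}^2\frac{\ln p_i-\ln p_j}{p_i-p_j}
=\frac{k_{ij}^2}{p_j}I(x)+\tau\beta\left(k_{ij}-\frac{k_{ij}^2}{p_j}\right).
\end{equation}
Summing with the weights $|B_{ij}|^2$ and using (\ref{facts}), we arrive at
\begin{equation}
\tau J+\|K\|_\sigma^2\ge c\chi+\tau\beta(v-\chi)\ge c(\tau,N)\,v .
\label{block}
\end{equation}
This step used only (\ref{K}) and (\ref{facts}). It did not use that $\sigma$
has a single mode, or that $\tau=|u|^2$, so it will apply to each mode of a
larger system.

It remains to prove the estimate (\ref{kappa}), for which we allow $N=0$ in
(\ref{c}). The integrand of $I$ is
\begin{equation}
h(s)=r+(1-r)\frac{\tau}{N+s},\qquad r=\frac1{1+sx}>0 .
\label{h}
\end{equation}
If $\tau\le N$, then $h\ge\tau/(N+s)$, and therefore $c=\tau\beta=\kappa$.
Suppose that $\tau\ge N$, and introduce the increasing function
$q(y)=y\ln(1+1/y)=\int_0^1y\,ds/(y+s)$. For $x\ge0$ we have
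$h\ge\min\{1,\tau/(N+s)\}\ge\tau/(\tau+s)$, so $I\ge q(\tau)$. For $x<0$ put
$\nu=N+1-\tau\ge0$. Since $0\le r-1\le s/(1-s)$,
\begin{equation}
1-h=(r-1)\frac{1-s-\nu}{N+s}\le\frac s{N+s}\cdot\frac{1-s}{1-s+\nu}.
\end{equation}
The two factors on the right are monotone in opposite directions. We apply
Chebyshev's integral inequality, replace $s$ by $1-s$ in the second integral,
and apply it again to two increasing factors:
\begin{equation}
1-I\le\int_0^1\frac{s\,ds}{N+s}\int_0^1\frac{s\,ds}{\nu+s}
\le\int_0^1\frac{s^2\,ds}{(N+s)(\nu+s)}\le1-q(N+\nu).
\end{equation}
Thus $c\ge\min\{q(\tau),q(2N+1-\tau)\}=q(w)=\kappa$. In particular, $c>0$
unless the field is lost completely ($\tau=0$) or evolves unitarily ($\tau=1$,
$N=0$).

\section{Extension to $n$ modes}
\label{many}
Consider now
\begin{equation}
H=\sum_{i,j}M_{ij}a_i^\dagger a_j ,
\end{equation}
with $M$ any Hermitian matrix. The first $n$ modes are the system. The others
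start in thermal states with occupations $\bar n_j$, which may differ. Write
the first $n$ rows of $e^{-iMt}$ as $(T\;R)$, where $T$ is square. Coherent
amplitudes evolve with $e^{-iMt}$ \cite{Mar}, so
\begin{equation}
\Phi(|\alpha\rangle\langle\alpha|)=D(T\alpha)\,\theta\,D^\dagger(T\alpha),
\label{channeln}
\end{equation}
where $\theta$ is the Gaussian mixture of coherent states with covariance
$R\,{\rm diag}(\bar n_j)R^\dagger$. A unitary change of the output modes, which
does not affect entropies, makes $\theta$ a product of thermal states with
occupations $N_k$. Choose numbers $\tau_k>0$ with
\begin{equation}
TT^\dagger\le{\rm diag}(\tau_k),\qquad\tau_k\le N_k+1 ,
\label{choice}
\end{equation}
for instance $\tau_k=\|T\|^2$ if $T\ne0$, and set
\begin{equation}
c=\text{the smallest eigenvalue of }\;
T^\dagger\,{\rm diag}\!\left(\frac{c(\tau_k,N_k)}{\tau_k}\right)T .
\label{cmany}
\end{equation}
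For independently damped modes, $T={\rm diag}(\sqrt{\tau_k})$ and
$c=\min_kc(\tau_k,N_k)$. In general $c>0$ whenever $T$ is invertible and
$\|T\|<1$. Only (\ref{channeln}) and (\ref{choice}) are used below, so
time-dependent couplings and continuous reservoirs are covered as well.

From now on $\hat n$ is the total photon number of the system, $\cH_L$ is the
subspace $\hat n\le L$, of dimension $d$, and $\cD$ is the sum of the
generators (\ref{loss}) over the $n$ modes. For a state $\rho$ on $\cH_L$ let
\begin{equation}
\alpha_l=\Tr a_l\rho,\qquad\tilde a_l=a_l-\alpha_l,\qquad X_l=\tilde a_l\rho,
\qquad V=\sum_l\Tr\tilde a_l\rho\tilde a_l^\dagger .
\end{equation}
The operators $\cD\rho$ and $X_l$ are traceless and act on $\cH_L$. Suppose
that, at each state of full rank, a real function $f$ has an expansion
$f(\rho+\epsilon Y)=f(\rho)+\epsilon f'[Y]+\frac12\epsilon^2f''[Y]+o(\epsilon^2)$
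in every traceless Hermitian direction $Y$. We define
\begin{equation}
\cL f=f'[\cD\rho]+\sum_l\left(f''[\re X_l]+f''[\im X_l]\right),
\end{equation}
with $\re X=(X+X^\dagger)/2$ and $\im X=(X-X^\dagger)/2i$. This is the
generator of quantum state diffusion \cite{Gisin}, that is, of damping
monitored by heterodyne detection. A similar localization process has been used
for the stability of the classical logarithmic Sobolev inequality \cite{Eldan}.
We need no stochastic calculus, only the following maximum principle. If $f$ is
continuous on the states of $\cH_L$, then
\begin{equation}
f(|0\rangle\langle0|)=0\quad\text{and}\quad\cL f\le0
\quad\Longrightarrow\quad f\ge0 .
\label{max}
\end{equation}

To prove it, note that $\cL\langle\hat n\rangle=-\langle\hat n\rangle$. With
traces taken on $\cH_L$, where $\Tr a_l=0$, we also have
\begin{equation}
\cL(-\ln\det\rho)=\Tr\hat n+\sum_l\Tr\left[\rho^{-1}
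(\tilde a_l\rho\tilde a_l^\dagger-a_l\rho a_l^\dagger)\right]
=\Tr\hat n+d|\alpha|^2\le2dL .
\end{equation}
For $\eta>0$ the function
$f_\eta=f+\eta\langle\hat n\rangle-\eta^2\ln\det\rho$ attains its minimum at a
state $\rho_\eta$ of full rank. There its first derivatives vanish and its
second derivatives are nonnegative, so
$0\le\cL f_\eta\le-\eta\Tr\hat n\rho_\eta+2dL\eta^2$. Hence $\rho_\eta$ tends
to the vacuum as $\eta\to0$. For any $\rho$ of full rank,
$f_\eta(\rho)\ge f_\eta(\rho_\eta)\ge f(\rho_\eta)\to0$, so $f(\rho)\ge0$. The
other states follow by continuity.

We apply $\cL$ first to $\Delta$, assuming all $N_k>0$. The identities
(\ref{ident}) become, with the same proof,
\begin{equation}
\Phi\Big(\sum_lT_{kl}a_lY\Big)=(N_k+1)a_k\Phi(Y)-N_k\Phi(Y)a_k,\qquad
\Phi([Y,a_l^\dagger])=\sum_kT_{kl}[\Phi(Y),a_k^\dagger].
\end{equation}
Put $A_k=\sum_lT_{kl}\tilde a_l$ and $B_k=a_k-(T\alpha)_k$, and define $K_k$,
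$v_k$ and $J_k$ from them as in Section~\ref{two}. Then (\ref{K}) and
(\ref{facts}) hold for each $k$, and $\Delta'[\cD\rho]=-\sum_kJ_k$. The
expansion (\ref{taylor}) is unchanged, and
$\|\re Y\|_\sigma^2+\|\im Y\|_\sigma^2=\|Y\|_\sigma^2$. Moreover
$K_k=\sum_lT_{kl}\Phi(X_l)$, and the matrix $T_{kl}/\sqrt{\tau_k}$ is a
contraction by (\ref{choice}). Therefore (\ref{block}) gives
\begin{equation}
-\cL\Delta=\sum_kJ_k+\sum_l\|\Phi(X_l)\|_\sigma^2
\ge\sum_k\left(J_k+\frac{\|K_k\|_\sigma^2}{\tau_k}\right)
\ge\sum_k\frac{c(\tau_k,N_k)}{\tau_k}v_k\ge cV .
\label{LDelta}
\end{equation}
The last step holds because $v_k=(T\Gamma T^\dagger)_{kk}$, where
$\Gamma_{lm}=\Tr\tilde a_l\rho\tilde a_m^\dagger$ is a positive matrix with
trace $V$.

We turn to $W$. At a state of full rank, $Q$ is $e^{-|z|^2}$ times a polynomial
bounded away from zero, and $|\langle z|Y|z\rangle|\le CQ$ for each $Y$ on
$\cH_L$. We may therefore differentiate under the integral and integrate by
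parts. With $\partial_l=\partial/\partial z_l$,
\begin{equation}
\xi_l:=\langle z|X_l|z\rangle=(z_l-\alpha_l)Q+\bar\partial_lQ,\qquad
\langle z|\cD\rho|z\rangle=\re\sum_l\partial_l(\xi_l+\alpha_lQ).
\end{equation}
It follows that
\begin{equation}
\cL W=\sum_l\re\int\frac{\xi_l\,\partial_lQ-|\xi_l|^2}Q\,\frac{d^{2n}z}{\pi^n}
=-\sum_l\re\int(z_l-\alpha_l)^*\xi_l\,\frac{d^{2n}z}{\pi^n}=-V .
\label{LW}
\end{equation}
By (\ref{LDelta}) and (\ref{LW}), $\cL(\Delta-cW)\le0$.

Both $\Delta$ and $W$ are continuous along sequences that converge in trace
norm and in mean photon number. For $\Delta$ this is the continuity of the
entropy at bounded energy \cite{Wehrl}. For $W$, lower semicontinuity is
Fatou's lemma. Upper semicontinuity follows from
\begin{equation}
W=\langle\hat n\rangle-\int Q\ln\frac Q{Q_0}\,\frac{d^{2n}z}{\pi^n},\qquad
Q_0=e^{-|z|^2},
\label{KL}
\end{equation}
because relative entropy is lower semicontinuous. Thus (\ref{max}) gives
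$\Delta\ge cW$ on every $\cH_L$, and truncation extends it to all states of
finite mean photon number.

Finally, if some $N_k$ vanish, we raise them to a small positive value and take
the limit. The output entropy converges, so we only need
$\liminf_{N\to0}c(\tau,N)\ge c(\tau,0)$. For $x\le0$, (\ref{h}) shows that $I$
is smallest at $N=0$. On the compact interval $0\le x\le\infty$ the continuous
functions $I$ increase as $N\downarrow0$, so their minima converge to the
minimum of the limit. This completes the proof of (\ref{main1}), with the
constant (\ref{cmany}), for any couplings, temperatures and time.

\section{Distance to the coherent states}
Take two copies $\varrho=\rho\otimes\rho$ of a state on $\cH_L$, and define
\begin{equation}
A_{\pm,l}=\frac{\tilde a_l\otimes1\pm1\otimes\tilde a_l}{\sqrt2},\qquad
\hat n_\pm=\sum_lA_{\pm,l}^\dagger A_{\pm,l}.
\end{equation}
Let $\Pi$ project on the vacuum of the difference modes $A_{-,l}$; it does not
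depend on $\alpha$. Put
\begin{equation}
P=\Tr\varrho\Pi,\qquad Z=\Tr\varrho\Pi\hat n_+\le\Tr\varrho\,\hat n_+=V .
\end{equation}
The probability $P$ is the one measured in the two-copy test of
\cite{Iyer,Rad,Briet}.

Equal damping of the two copies is the same as equal damping of the sum and
difference modes. Since $\Pi$ acts trivially on the sum modes and
$\Pi\hat n_-=0$, we have
$P'[\cD\rho]=\sum_l\Tr\Pi A_{-,l}\varrho A_{-,l}^\dagger$. The second
derivatives contribute
\begin{equation}
\sum_l\Tr\Pi(X_l\otimes X_l^\dagger+X_l^\dagger\otimes X_l)
=\sum_l\Tr\Pi(A_{+,l}\varrho A_{+,l}^\dagger-A_{-,l}\varrho A_{-,l}^\dagger).
\end{equation}
Hence $\cL P=Z\le V$. Together with (\ref{LW}) this gives $\cL(W+P-1)\le0$, and
by (\ref{max})
\begin{equation}
W\ge1-P .
\label{WP}
\end{equation}

Bounds on $F$ in terms of $P$ that are independent of $n$ appear in
\cite{Iyer,Rad,Briet}. We need one for mixed states with the exact leading
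constant. The argument below is a continuous analogue of the induction used by
Soleimanifar and Wright for the product test \cite{SW}; a different flow is
used in \cite{Briet}. For $0<\epsilon<1$ consider the operator
\begin{equation}
E=(1-\epsilon)^{\hat n/2}\exp\Big[\epsilon\sum_l\alpha_l^*a_l
-\frac\epsilon2|\alpha|^2\Big],
\end{equation}
which preserves $\cH_L$. The vector $E^\dagger|z\rangle$ is proportional to a
coherent state, and its squared norm is
\begin{equation}
\exp\left(|\epsilon\alpha+\sqrt{1-\epsilon}\,z|^2-\epsilon|\alpha|^2-|z|^2\right)\le1
\end{equation}
by the Cauchy-Schwarz inequality. On $\cH_L$ we have
$E=1+\epsilon G+O(\epsilon^2)$, with
\begin{equation}
G=-\frac12\sum_l\tilde a_l^\dagger\tilde a_l
+\frac12\sum_l(\alpha_l^*a_l-\alpha_la_l^\dagger).
\end{equation}
In particular, $\Tr E\rho E^\dagger=1-\epsilon V+O(\epsilon^2)$. On two copies
the Hermitian part of $G\otimes1+1\otimes G$ is $-(\hat n_++\hat n_-)/2$, and
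the rest involves only the sum modes. The state
$\rho_\epsilon=E\rho E^\dagger/\Tr E\rho E^\dagger$ therefore obeys
\begin{align}
F(\rho_\epsilon)^2&\le(1+2\epsilon V)F^2+O(\epsilon^2),\label{Fe}\\
2P(\rho_\epsilon)-1&=2P-1+2\epsilon(2VP-Z)+O(\epsilon^2)
\ge(1+2\epsilon V)(2P-1)+O(\epsilon^2).\label{Pe}
\end{align}

Fix $\eta>0$, and let $\rho$ maximize the continuous function
$(2P-1-\eta)/F^2$ over the states of $\cH_L$. The maximum is at least $1-\eta$,
the value at the vacuum, and so is positive for $\eta<1$. If $V>0$, then
(\ref{Fe}) and (\ref{Pe}) show that passing to $\rho_\epsilon$ raises the
function by at least $2\epsilon\eta V/F^2+O(\epsilon^2)$, which is impossible.
So $V=0$, the maximizer is coherent, and the maximum equals $1-\eta$. Letting
$\eta\to0$ we obtain, for all states on $\cH_L$,
\begin{equation}
P\le\tfrac12(1+F^2).
\label{PF}
\end{equation}

Equations (\ref{WP}) and (\ref{PF}) give (\ref{main2}), and the cutoff $L$ is
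removed as before. Since
$\|\rho-|z\rangle\langle z|\|_1^2\le4[1-Q(z)]$ and $1-F^2\ge1-F$, we conclude
that, for every $n$,
\begin{equation}
\Delta(\rho)\ge c\,W(\rho)\ge\frac c2(1-F^2)
\ge\frac c8\min_z\big\|\rho-|z\rangle\langle z|\big\|_1^2 .
\label{final}
\end{equation}

\section{Optimality of the constants}
Here all modes are damped independently with the same $\tau$ and $N$. It is
enough to give one-mode examples, leaving the other modes in the vacuum.

A thermal state with $m$ photons has $W=\ln(1+m)$, $F=1/(1+m)$ and
$\Delta=g(N+\tau m)-g(N)$. The limit $m\to0$ shows that the factor $1/2$ in
(\ref{main2}) cannot be raised. It also gives $\Delta/W\to\tau\beta$, so $c$ is
optimal whenever $\tau\le N$.

Next suppose that $2\tau[1-q(N)]=1$, a curve that contains the point
$\tau=1/2$, $N=0$. With $s_0=\tau-N$ the condition reads
$\int_0^1s(s_0-s)\,ds/(N+s)=0$, which forces $0<s_0<1$. Subtracting
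$x/(1+s_0x)$ times this integral, we find
\begin{equation}
I(x)-1=x\int_0^1\frac{s(s_0-s)\,ds}{(N+s)(1+sx)}
=\frac{x^2}{1+s_0x}\int_0^1\frac{s(s_0-s)^2\,ds}{(N+s)(1+sx)}\ge0 ,
\end{equation}
so $c=1$. This is optimal, since an equal mixture of $|\alpha\rangle$ and
$|-\alpha\rangle$ has $\Delta\le\ln2$, while $W\to\ln2$ as $|\alpha|\to\infty$.

For the quantum-limited amplifier, $\tau=N+1$, the value $\kappa=N\beta$ is
optimal too. With a pure input, the output has the same entropy as the idler
mode, which holds $N(1+\langle\hat n\rangle)$ photons. Hence
$\Delta\le N\beta\langle\hat n\rangle$. For the state proportional to
$|0\rangle+\epsilon|j\rangle$, the integral in (\ref{KL}) is at most
$\int(Q-Q_0)^2Q_0^{-1}d^2z/\pi=2\epsilon^2+O(\epsilon^3)$, so
$W\ge(j-2)\epsilon^2+O(\epsilon^3)$. Letting $\epsilon\to0$ and then
$j\to\infty$ gives $\limsup\Delta/W\le N\beta$.

For arbitrary $\tau$ and $N$, take the squeezed vacuum with $\sinh r=1$, for
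which $F^2=1/2$. With $y=2N+1-\tau$, its output is Gaussian with entropy
$g(N')$, where
\begin{equation}
(2N'+1)^2=(\tau e^{2r}+y)(\tau e^{-2r}+y)=(2N+1)^2+4\tau y .
\end{equation}
Thus $N'-N\le\tau y/(\tau+y)\le w$ and $\Delta\le g(N+w)-g(N)$. We use the
concavity of $g$ in three cases. If $w\le N$, then $\Delta\le w\beta=\kappa$.
If $N\le w\le1$, then $\Delta\le g(w)\le q(w)+w\le(1+1/\ln2)\kappa$. If
$w\ge\max(N,1)$, then $N\ge w-1/2\ge w/2$, and
$\Delta\le w\ln(1+2/w)\le2\kappa$. In every case
\begin{equation}
\Delta\le\tfrac52\kappa=10\kappa\cdot\tfrac12(1-F^2)\le10\kappa W .
\end{equation}
The best constants in $\Delta\ge cW$ and in $\Delta\ge\frac c2(1-F^2)$
therefore lie between $\kappa$ and $10\kappa$, for all $\tau$, $N$ and $n$.

\section{Conclusions}
We have shown that the preservation of coherent states found in \cite{Mar} is
the equality case, at zero temperature, of an inequality that holds for all
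initial states of finite energy and at all temperatures. Whenever $c>0$, a
state that acquires at most $\epsilon$ more entropy than a coherent state lies
within $\sqrt{8\epsilon/c}$ of one in trace norm. Since the bound holds at each
instant, it does not matter whether photons return from the reservoir or
whether the field ever reaches the vacuum. For example, if $n$ fields have each
lost half of their energy to a reservoir at zero temperature, then
\begin{equation}
S(\rho(t))\ge W(\rho(0)),
\end{equation}
and the coefficient of $W$ cannot be increased.

The method also gives short proofs of $\Delta\ge0$ and $W\ge0$. We have not
found the exact best constant for all $N<\tau<N+1$, and we have not treated
counter-rotating couplings or the generalized Wehrl entropies of \cite{FNT}.

\end{document}
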